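\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Symmetric $P$-partition enumerators]{Symmetric $P$-partition enumerators and skew shapes.\\ Corners and bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1972, Stanley conjectured that the generating function for the $(P,\omega)$-partitions of a labeled poset is symmetric only when the poset is a skew shape. We prove the conjecture for all labeled posets which avoid any one of four local configurations, called \emph{forks}. This includes all labelings of all posets of height two, and all posets with a linear extension made of two monotone runs. The proof combines \emph{Dilworth's theorem} with a count of linear extensions. Using commutators in the dual of the Hopf algebra of quasisymmetric functions, we also prove the conjecture when every strict cover is a bridge, and thus for all labelings of all posets whose Hasse diagram is a forest. We do not prove the conjecture in full.
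\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Foreword}
Hook formulas count linear extensions of a few remarkable posets. For skew shapes, Morales, Pak and Panova~\cite{MPP} derived Naruse's formula from two different $q$-analogues, one for semistandard tableaux and one for reverse plane partitions. These are $(P,\omega)$-partitions for two labelings of the same poset. The first labeling gives a symmetric function, the skew Schur function $s_{\lambda/\mu}$, and the algebraic proof in~\cite{MPP} runs through its Jacobi--Trudi determinant. The second labeling usually gives no symmetric function at all.

It is natural to ask how far the symmetric case extends. Stanley conjectured the answer in the memoir where the theory of $(P,\omega)$-partitions was built: it does not extend, and skew shapes are the only examples. The difficulty is that being a skew shape is a \emph{local} property of the Hasse diagram, while symmetry is a \emph{global} one. Each local defect contributes to the asymmetry with a sign, and one has to show that the contributions of different defects cannot cancel. In this paper we give two ways to rule out such cancellation.

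\subsection{Stanley's conjecture}
A \emph{labeled poset} is a finite poset $P$ with an injective map $\omega:P\to\mathbb Z$. Suppose $y$ covers $x$. We call this cover \emph{weak} and write $x\to y$ if $\omega(x)<\omega(y)$. Otherwise we call it \emph{strict} and write $x\Rightarrow y$. A \emph{$P$-partition} is a map $\sigma:P\to\{1,2,\ldots\}$ such that $\sigma(x)\le\sigma(y)$ for all $x\to y$, and $\sigma(x)<\sigma(y)$ for all $x\Rightarrow y$. Let
\[
K_P\,:=\,\sum_{\sigma}\,\prod_{x\in P} t_{\sigma(x)}\,.
\]
This is a quasisymmetric function in $t_1,t_2,\ldots$, see~\cite{Ges,St72}.

The cells of a skew Young diagram $\lambda/\mu$, labeled row by row from the bottom up and from left to right, form a labeled poset with covers
\[
(i,j)\to(i,j+1)\qquad\text{and}\qquad (i,j)\Rightarrow(i+1,j).
\]
Its $P$-partitions are the semistandard tableaux, so its enumerator is $s_{\lambda/\mu}$. We say that $P$ \emph{is a skew shape} if it is isomorphic to such a poset by a map which preserves the types of the covers.

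\begin{conjecture}[Stanley~\cite{St72}]\label{conj:stanley}
If $K_P$ is symmetric, then $P$ is a skew shape.
\end{conjecture}

\subsection{Corners and forks}
A \emph{corner} is a chain of one of the two kinds
\[
x\Rightarrow y\to z\qquad\text{or}\qquad x\to y\Rightarrow z.
\]
It is \emph{closed} if there is a corner of the other kind with the same ends $x$ and $z$, and \emph{broken} otherwise. In a skew shape every corner is closed by a $2\times2$ square.

\begin{definition}
A \emph{fork} is one of the following four configurations:
\begin{enumerate}
\item[(F1)] a broken corner $x\Rightarrow y\to z$, and a cover $y\Rightarrow u$;
\item[(F2)] a broken corner $x\to y\Rightarrow z$, and a cover $y\to u$;
\item[(F3)] a broken corner $x\to y\Rightarrow z$, and a cover $u\Rightarrow y$;
\item[(F4)] a broken corner $x\Rightarrow y\to z$, and a cover $u\to y$.
\end{enumerate}
\end{definition}

Our main result says that a counterexample to Conjecture~\ref{conj:stanley} would have to contain forks of all four types.

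\begin{theorem}\label{thm:fork}
Suppose that $K_P$ is symmetric, and that at least one of the four types of forks does not occur in $P$. Then $P$ is a skew shape.
\end{theorem}

Note that the theorem assumes nothing about the degrees in the Hasse diagram or the height of the poset. It also allows broken corners of both kinds.

\begin{corollary}\label{cor:classes}
Conjecture~\ref{conj:stanley} holds in each of the following cases.
\begin{enumerate}
\item[(a)] No element has a lower cover and two upper covers, or no element has an upper cover and two lower covers. The labeling is arbitrary. This includes all posets with no chain of three elements.
\item[(b)] There is no chain $x\Rightarrow y\Rightarrow z$, or there is no chain $x\to y\to z$.
\item[(c)] All corners of one of the two kinds are closed.
\item[(d)] Some linear extension, read as a word in the labels, is a concatenation of two monotone words.
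\end{enumerate}
\end{corollary}

\subsection{Bridges}
Our second result allows forks. A cover is a \emph{bridge} if it lies on no cycle of the undirected Hasse diagram.

\begin{theorem}\label{thm:bridge}
Suppose that $K_P$ is symmetric, and that every strict cover or every weak cover of $P$ is a bridge. Then every connected component of $P$ is a border strip. In particular, Conjecture~\ref{conj:stanley} holds for all labelings of all posets whose Hasse diagram is a forest.
\end{theorem}

\subsection{Comparison with earlier results}
Conjecture~\ref{conj:stanley} is known for \emph{natural} labelings, where all covers are weak, and it has been checked by computer for small posets. Malvenuto~\cite{Mal} characterized skew shapes by forbidden convex subposets, and proved the conjecture under the stronger assumption that the set of linear extensions is a union of Knuth classes. See~\cite{McN} for this history.

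A natural labeling is one with an increasing linear extension. Corollary~\ref{cor:classes}(d) thus passes from one monotone run to two, while Theorem~\ref{thm:bridge} extends the natural case in a different direction. To our knowledge, both theorems are new. They fall short of the full conjecture, and in~\S\ref{ss:pinwheel} we show where the first argument stops.

\subsection{Paper outline}
Section~\ref{sec:notation} has notation and two facts about skew shapes. In Section~\ref{sec:columns} we use symmetry to find the columns of $P$, and obtain an identity for numbers of linear extensions. Theorem~\ref{thm:fork} and Corollary~\ref{cor:classes} are proved in Section~\ref{sec:fork}. Section~\ref{sec:bridge} contains the proof of Theorem~\ref{thm:bridge}, and is independent of the previous two sections. Final remarks are in Section~\ref{sec:finrem}.

\section{Notation and definitions}\label{sec:notation}

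\subsection{Posets}
Ideals and filters are subsets closed downward and upward, respectively. They are convex, and a convex subset inherits its covers and labels from $P$. We write $e(P)$ for the number of linear extensions.

Write $x\prec y$ if some saturated chain from $x$ to $y$ contains a strict cover. This is a partial order, and $x'\le x\prec y\le y'$ implies $x'\prec y'$. Every $P$-partition satisfies $\sigma(x)<\sigma(y)$ for $x\prec y$. The order $\prec$ of a convex subset is the restriction of the order $\prec$ of~$P$.

\subsection{Quasisymmetric functions}
For a composition $\alpha=(\alpha_1,\ldots,\alpha_r)$, denote by $m_\alpha(P)$ the coefficient of $t_1^{\alpha_1}\cdots t_r^{\alpha_r}$ in $K_P$. Then $K_P$ is symmetric if and only if $m_\alpha(P)$ is invariant under permutations of the parts of~$\alpha$.

Let $\overline P$ be the poset $P$ with the labels negated, so that weak and strict covers are exchanged. Let $P^*$ be the dual poset with the labels negated, so that the types of the covers are kept. Recall that $K_P$ is the sum of the fundamental quasisymmetric functions indexed by the descent sets of the linear extensions \cite[\S7.19]{EC2}. Hence $K_{\overline P}$ is obtained from $K_P$ by complementing these sets, an operation which takes $s_\lambda$ to $s_{\lambda'}$. The function $K_{P^*}$ is obtained by reversing the order of the variables.

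Thus both operations preserve the symmetry of $K_P$. They act on skew shapes by transposition and rotation, and together they permute the four types of forks transitively.

\subsection{Skew shapes}
The following is a form of Malvenuto's characterization~\cite{Mal}. We include the short proof.

\begin{lemma}\label{lem:local}
Suppose that every element of $P$ has at most one upper cover of each type and at most one lower cover of each type, and that all corners are closed. Then $P$ is a skew shape.
\end{lemma}

\begin{proof}
The strict covers split $P$ into disjoint chains. Let $c_1\Rightarrow\cdots\Rightarrow c_a$ and $d_1\Rightarrow\cdots\Rightarrow d_b$ be two of them, and suppose that $c_i\to d_j$. If $i>1$, closing the corner $c_{i-1}\Rightarrow c_i\to d_j$ gives $j>1$ and $c_{i-1}\to d_{j-1}$. Similarly, if $j<b$, then $i<a$ and $c_{i+1}\to d_{j+1}$. So every weak cover belongs to a \emph{ladder}
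\[
c_1\to d_{b-k+1},\quad c_2\to d_{b-k+2},\quad\ldots,\quad c_k\to d_b\,.
\]
A ladder uses $c_1$ and $d_b$, so at most one ladder leaves a given chain and at most one enters it. We have $\omega(c_1)<\omega(d_{b-k+1})\le\omega(d_1)$, so the ladders form no cycle. They therefore arrange the chains in disjoint paths. Draw the chains of a path as consecutive columns, with the ladders horizontal. Each column begins and ends weakly above the previous one, and we obtain a skew Young diagram.
\end{proof}

In a skew shape, we have $(i,j)\prec(i',j')$ if and only if $i<i'$ and $j\le j'$. We count only nonempty rows and columns.

\begin{lemma}\label{lem:skew}
Let $D$ be a skew shape with $c$ columns and $r$ rows.
\begin{enumerate}
\item[(i)] There are exactly $c$ elements which are $\prec$-minimal. Both $c$ and $r$ are determined by $K_D$.
\item[(ii)] The only partition of $D$ into $c$ nonempty $\prec$-chains is the partition into columns.
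\end{enumerate}
\end{lemma}

\begin{proof}
The $\prec$-minimal elements are the first cells of the columns, and $c$ is the degree of $K_D$ in~$t_1$. Applying this to $\overline D$ gives $r$, and proves~(i).

For (ii), take two adjacent cells in a column. Add to either of them the last cell of each column to the left, and the first cell of each column to the right. This gives two $\prec$-antichains of size $c$, and each of the $c$ chains meets both exactly once. Hence the two cells lie in the same chain. So every chain is a union of columns, and there are as many chains as columns.
\end{proof}

\section{The columns of a symmetric poset}\label{sec:columns}

In this section $P$ is nonempty and $K_P$ is symmetric.

\subsection{Maximum antichains}
Denote by $I$ and $F$ the sets of $\prec$-minimal and $\prec$-maximal elements of $P$. Then $I$ is an ideal, $F$ is a filter, and neither contains a strict cover. Set
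\[
w:=|I|,\qquad m:=|P|-w,\qquad S:=P\setminus I,\qquad S':=P\setminus F.
\]
For a $\prec$-antichain $C$ of maximum size, let
\[
B_C:=\{x: x\prec c\text{ for some }c\in C\},\qquad A_C:=\{x: c\prec x\text{ for some }c\in C\}.
\]
Then $P=B_C\sqcup C\sqcup A_C$, where $B_C$ is an ideal and $A_C$ is a filter of $P$.

\begin{lemma}\label{lem:width}
The maximum size of a $\prec$-antichain is $w=|F|$. We have $K_S=K_{S'}$, and this function is symmetric. For all $0\le k\le m$, we have:
\begin{equation}\label{eq:hybrid}
\sum_{C:\ |A_C|=k} e(B_C)\,e(A_C)\,=\,e(S'),
\end{equation}
where the sum is over $\prec$-antichains of size $w$.
\end{lemma}

\begin{proof}
The level sets of a $P$-partition are $\prec$-antichains, and the lowest nonempty level set is contained in $I$. Hence $|I|$ is the largest first part of a composition $\alpha$ with $m_\alpha(P)\ne0$, and $m_{(w,\beta)}(P)=m_\beta(S)$ for all $\beta$. The same holds for the last part, with $F$ and $S'$ in place of $I$ and $S$. By symmetry, $|F|=w$, no part of such $\alpha$ exceeds $w$, and $K_S=K_{S'}$ is symmetric.

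Let $C$ be a $\prec$-antichain of maximum size. List $B_C$ in the order of a linear extension, then give one value to all of $C$, and then list $A_C$ in the order of a linear extension. This is a $P$-partition, so $|C|\le w$. Since $I$ is a $\prec$-antichain, we get $|C|=w$.

Conversely, if a $P$-partition has a level set $C$ of size $w$, then it takes smaller values on $B_C$ and larger values on $A_C$. Thus the left side of~\eqref{eq:hybrid} equals $m_{(1^{m-k},\,w,\,1^k)}(P)$. By symmetry, this is $m_{(1^m,\,w)}(P)=e(S')$.
\end{proof}

\subsection{The shift}\label{ss:shift}
From now until the end of~\S\ref{ss:local}, assume that $S$ and $S'$ are skew shapes.

By Dilworth's theorem~\cite{Dil}, a poset of width $w$ can be partitioned into $w$ chains. Fix such a partition for the order $\prec$. Each chain meets each $\prec$-antichain of size $w$ exactly once. In particular, its first element is its only element in $I$, and its last element is its only element in $F$. For $x\in S'$, denote by $x^+$ the next element in the chain of $x$. The \emph{shift} $x\mapsto x^+$ is a bijection from $S'$ to $S$.

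\begin{lemma}\label{lem:columns}
The chains with at least two elements intersect $S'$ in the columns of $S'$, and intersect $S$ in the columns of $S$. Thus, for $x,y\in S'$, we have $x\Rightarrow y$ if and only if $x^+\Rightarrow y^+$.
\end{lemma}

\begin{proof}
The number of such chains is $|I\setminus F|$. Since $S'$ is an ideal, its $\prec$-minimal elements are the elements of $I\setminus F$. By Lemma~\ref{lem:skew}(i), this is the number of columns of $S'$. Since $K_S=K_{S'}$, it is also the number of columns of $S$. Now apply Lemma~\ref{lem:skew}(ii) to both shapes.
\end{proof}

Call a subset $U\subseteq S'$ \emph{admissible} if $U=S'\setminus B_C$ for some $\prec$-antichain $C$ of size $w$. In every chain, $B_C$ consists of the elements before the element of $C$, and $A_C$ of the elements after it. Therefore $U$ determines $C$, and $U^+=A_C$. It follows that
\begin{equation}\label{eq:both}
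U\text{ is admissible}\quad\Longrightarrow\quad U\text{ is a filter of }S'\text{ and }U^+\text{ is a filter of }S.
\end{equation}
The next lemma is the only place where we use~\eqref{eq:hybrid}.

\begin{lemma}\label{lem:positive}
Fix $k$, and suppose that $e(U^+)=e(U)$ for all admissible $U$ of size~$k$. Then every filter of $S'$ of size $k$ is admissible.
\end{lemma}

\begin{proof}
By~\eqref{eq:hybrid}, the sum of $e(S'\setminus U)\,e(U)$ over admissible $U$ of size $k$ equals $e(S')$. The sum over all filters of size $k$ also equals $e(S')$, as we see by recording the last $k$ elements of a linear extension. All terms are positive, so the two sums have the same terms.
\end{proof}

\section{Proof of Theorem~\ref{thm:fork}}\label{sec:fork}

\subsection{The shift is an isomorphism}
We keep the assumptions of~\S\ref{ss:shift}, and assume in addition that $P$ has no fork of type~(F1). The weak upper and weak lower covers of a cell in $S$ or $S'$ are its \emph{right} and \emph{left neighbors} in that shape.

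\begin{lemma}\label{lem:right}
An element $x\in S'$ has a right neighbor in $S'$ if and only if $x^+$ has a right neighbor in $S$.
\end{lemma}

\begin{proof}
Suppose that $x^+\to z$. We show that $x$ has a right neighbor in $S'$.

First, suppose that $x^+$ is not the last element of its chain. By Lemma~\ref{lem:columns} we have $x\Rightarrow x^+\Rightarrow x^{++}$. Since there are no forks of type~(F1), the corner $x\Rightarrow x^+\to z$ is closed. So $x\to y\Rightarrow z$ for some $y$, and $y\in S'$ because $y\prec z$.

Second, suppose that $x^+$ is the last element of its chain, so that $x$ is the last cell of its column in $S'$. If $x$ has no right neighbor, then $\{x\}$ is a filter of $S'$. The hypothesis of Lemma~\ref{lem:positive} is trivial for $k=1$, so $\{x\}$ is admissible. By~\eqref{eq:both}, the set $\{x^+\}$ is a filter of $S$, which contradicts $x^+\to z$.

For the converse, note that a skew shape with $m$ cells and $r$ rows has $m-r$ cells with a right neighbor. By Lemma~\ref{lem:skew}(i), this number is the same for $S$ and~$S'$.
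\end{proof}

\begin{lemma}\label{lem:iso}
Every filter of $S'$ is admissible, and the shift is an isomorphism $S'\to S$ which preserves the types of the covers.
\end{lemma}

\begin{proof}
Call $x\in S'$ \emph{good} if for all $y\in S'$ we have $x\to y$ if and only if $x^+\to y^+$. We prove by induction on $k$ that every filter of $S'$ of size $k$ is admissible and consists of good elements. For $k=0$, take $C=F$.

Let $U$ be an admissible set of size $k\ge1$, and let $x\in U$. If the filter of $S'$ generated by $x$ is smaller than $U$, then $x$ is good by induction. So suppose that $x$ generates $U$. All other elements of $U$ generate smaller filters, and are good.

If $x^+$ has no right neighbor, then $x$ is good by Lemma~\ref{lem:right}. Suppose then that $x^+\to y^+$. By~\eqref{eq:both} we have $y\in U$, and by Lemma~\ref{lem:columns} the cells $x$ and $y$ lie in different columns of $S'$. Thus $y$ is weakly below and strictly to the right of $x$. A skew shape is convex, so $y$ has a left neighbor $v$ in $U$. If $v\ne x$, then $v$ is good and $v^+\to y^+$. This is impossible, since $y^+$ has only one left neighbor in $S$. Therefore $x\to y$. Right neighbors are unique, so $x$ is good.

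We have shown that all elements of $U$ are good. Together with Lemma~\ref{lem:columns}, this means that the shift is an isomorphism $U\to U^+$, so $e(U^+)=e(U)$. By Lemma~\ref{lem:positive}, every filter of size $k$ is admissible, which completes the induction. The case $k=m$ gives the second claim.
\end{proof}

\subsection{Local structure}\label{ss:local}
We can now read off the covers of $P$ itself.

\begin{lemma}\label{lem:strict}
The strict covers of $P$ are exactly the pairs $x\Rightarrow x^+$ with $x\in S'$. All corners of $P$ are closed.
\end{lemma}

\begin{proof}
Let $x\Rightarrow y$. Then $y\in S$, so $y=v^+$ for some $v\in S'$. By Lemma~\ref{lem:iso}, there is a $\prec$-antichain $C$ of size $w$ such that $B_C=\{u: u\le v\}$. Now $v\in B_C$ and $v^+\notin B_C$, so $y=v^+\in C$. Since $x\prec y$, we get $x\in B_C$. Thus $x\le v<y$, and $x=v$ because $y$ covers $x$.

Conversely, let $x\in S'$. Some saturated chain from $x$ to $x^+$ contains a strict cover, which we now know has the form $u\Rightarrow u^+$. We have $x\le u$ in $S'$, so $x^+\le u^+$ by Lemma~\ref{lem:iso}. We also have $u^+\le x^+$. Hence $u=x$ and $x\Rightarrow x^+$.

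Finally, consider a corner $x\Rightarrow x^+\to z$. Then $z=y^+$ for some $y$, and Lemma~\ref{lem:iso} gives $x\to y\Rightarrow z$. For a corner $x\to y\Rightarrow y^+$, both $x$ and $y$ lie in $S'$, and the same lemma gives $x\Rightarrow x^+\to y^+$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:fork}]
Replacing $P$ by $\overline P$, $P^*$ or $\overline P^{\,*}$, we may assume that $P$ has no fork of type~(F1). We use induction on $|P|$, the empty poset being trivial.

If a corner lies in a convex subset and is closed in $P$, then it is closed in that subset. So $S$ and $S'$ have no forks of type~(F1). They are smaller than $P$, and their enumerators are symmetric by Lemma~\ref{lem:width}. By induction they are skew shapes, and Lemma~\ref{lem:strict} applies. Thus all corners of $P$ are closed, and every element has at most one strict upper cover and at most one strict lower cover.

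Now $\overline P$ has the same size as $P$ and a symmetric enumerator. It has no broken corners, and hence no forks. The previous paragraph applied to $\overline P$ shows that every element of $P$ has at most one weak upper cover and at most one weak lower cover. By Lemma~\ref{lem:local}, the poset $P$ is a skew shape.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
The two conditions in (a) exclude (F1) and (F3), respectively. The two conditions in (b) exclude (F1) and (F2), and so do the two conditions in~(c).

In case (d), the first word lists an ideal $J$ whose covers all have the same type, and the second word lists $P\setminus J$, whose covers also have the same type. In a chain of two covers, either the first cover lies in $J$ or the second lies in $P\setminus J$. So one of the four possible sequences of two types does not occur, and we are in case (b) or~(c).
\end{proof}

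\section{Proof of Theorem~\ref{thm:bridge}}\label{sec:bridge}

\subsection{Infinitesimal functionals}
We work in the Hopf algebra $\QSym$ of quasisymmetric functions over $\mathbb Q$, see~\cite{Ges,MR}. The enumerator of a disjoint union is the product of the enumerators. The convolution of two linear functionals satisfies
\[
(\varphi*\chi)(K_P)\,=\,\sum_{J}\varphi(K_J)\,\chi(K_{P\setminus J}),
\]
where the sum is over all ideals of $P$. The Hopf subalgebra $\Sym$ of symmetric functions is cocommutative, so the commutator $[\varphi,\chi]:=\varphi*\chi-\chi*\varphi$ vanishes on $\Sym$.

A functional is \emph{infinitesimal} if it vanishes on $1$ and on all products of two elements of positive degree. Such functionals form a Lie algebra, and they vanish on $K_P$ when $P$ is empty or disconnected.

The following functionals are the quasisymmetric power sum coefficients studied by Liu and Weselcouch~\cite{LW}. We give a direct construction.

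\begin{lemma}\label{lem:psi}
For every $a\ge1$ there is an infinitesimal functional $\psi_a$ with the following property. If $R$ is naturally labeled, then $\psi_a(K_R)=1$ when $|R|=a$ and $R$ has a unique minimal element, and $\psi_a(K_R)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $\zeta_q(f):=f(q,0,0,\ldots)$. These are characters of $\QSym$, and so are the functionals $\zeta_1^{-1}*\zeta_q$. At $q=1$ the latter is the counit, so its derivative $\psi$ at $q=1$ is infinitesimal.

For naturally labeled $R$ we have $\zeta_q(K_R)=q^{|R|}$. By M\"obius inversion in the lattice of ideals, $\zeta_1^{-1}(K_R)$ equals $(-1)^{|R|}$ if $R$ is an antichain, and $0$ otherwise. Hence
\[
(\zeta_1^{-1}*\zeta_q)(K_R)\,=\,q^{|R|-s}(q-1)^s,
\]
where $s$ is the number of minimal elements of $R$. Let $\psi_a$ be the component of $\psi$ in degree~$a$.
\end{proof}

\subsection{Natural labelings}
The next lemma is stronger than the natural case of Conjecture~\ref{conj:stanley}, since it is insensitive to adding products to $K_T$.

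\begin{lemma}\label{lem:natural}
Let $T$ be a nonempty connected naturally labeled poset. If $[\varphi,\chi](K_T)=0$ for all infinitesimal $\varphi$ and $\chi$, then $T$ is a chain.
\end{lemma}

\begin{proof}
We first show that $T$ has a unique minimal element. A \emph{tower} is a sequence
\[
\varnothing=U_0\subsetneq U_1\subsetneq\cdots\subsetneq U_r=T
\]
such that, for all $j\geq 1$, the subposet $U_j$ is connected, $U_{j-1}$ is a filter or an ideal of $U_j$, and $R_j:=U_j\setminus U_{j-1}$ has a unique minimal element. Its \emph{type} is $(|R_1|,\ldots,|R_r|)$. For $j\ge2$, set $\varepsilon_j:=1$ if $U_{j-1}$ is a filter of $U_j$, and $\varepsilon_j:=-1$ if it is an ideal. It cannot be both, since $U_j$ is connected.

Given $(a_1,\ldots,a_r)$, define $\xi_1:=\psi_{a_1}$ and $\xi_j:=[\psi_{a_j},\xi_{j-1}]$. All these functionals are infinitesimal. Expanding one commutator at a time and using Lemma~\ref{lem:psi}, we obtain:
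\begin{equation}\label{eq:towers}
\xi_r(K_T)\,=\sum_{\text{towers of type }(a_1,\ldots,a_r)}\varepsilon_2\cdots\varepsilon_r\,.
\end{equation}

Write $\langle x\rangle$ for the filter of $T$ generated by $x$. If $U\ne T$ is a nonempty connected filter, then some $x\notin U$ is covered by an element of $U$. The set $U\cup\langle x\rangle$ is again a connected filter, and $x$ is the unique minimal element of $\langle x\rangle\setminus U$. So every initial part of a tower which ends in a nonempty filter of $T$ can be completed to a tower. In particular, towers exist.

Choose the lexicographically largest type $(a_1,\ldots,a_r)$, and any tower of this type. We claim that every $U_j$ is a filter of $T$. Suppose this holds for $U_{j-1}$, and let $x$ be the minimal element of $R_j$. Then $U_j\subseteq U_{j-1}\cup\langle x\rangle$, and the right side is a connected filter. We may put it in place of $U_j$ and complete the tower. By the choice of the type, the inclusion is an equality. This proves the claim.

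Therefore all terms in~\eqref{eq:towers} are equal to $1$, and $\xi_r(K_T)>0$. By assumption this forces $r=1$, so $T$ has a unique minimal element $\hat0$.

Now let $n:=|T|$, and let $n_b$ be the number of elements $x\ne\hat0$ with $|\langle x\rangle|=b$. Every nonempty ideal has the unique minimal element $\hat0$, so $(\psi_{n-b}*\psi_b)(K_T)=n_b$ for $1\le b<n$. The assumption gives $n_b=n_{n-b}$, and hence
\[
\sum_{x\ne\hat0}|\langle x\rangle|\,=\,\sum_b b\,n_b\,=\,\frac n2\sum_b n_b\,=\,\binom n2.
\]
The left side is the number of pairs $x<y$ in $T$. Thus $T$ is a chain.
\end{proof}

\subsection{Reversing the bridges}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Replacing $P$ by $\overline P$ if necessary, we may assume that every strict cover is a bridge. By a theorem of Malvenuto and Reutenauer~\cite{MR}, the algebra $\QSym$ is a polynomial ring over $\Sym$. So all factors of a nonzero symmetric function are symmetric, and we may assume that $P$ is connected.

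Let $x\Rightarrow y$ be a strict cover. Deleting it splits $P$ into two components $P_1$ and $P_2$. Let $P'$ be obtained by replacing it with the weak cover $y\to x$. The new diagram is a Hasse diagram, since this edge lies on no cycle, and it is compatible with the same labels. Exactly one of $\sigma(x)<\sigma(y)$ and $\sigma(y)\le\sigma(x)$ holds, so
\[
K_P+K_{P'}\,=\,K_{P_1}K_{P_2}\,.
\]
Reverse all strict covers in this way, one at a time. We obtain a connected naturally labeled poset $T$, such that $\xi(K_T)=\pm\,\xi(K_P)$ for every infinitesimal $\xi$.

Since $K_P$ is symmetric, all commutators vanish on it. By Lemma~\ref{lem:natural}, the poset $T$ is a chain. So the Hasse diagram of $P$ is a path along which the labels increase. Each step of this path goes up a weak cover or down a strict cover. Drawing the former as a step to the right and the latter as a step to the row above, we obtain a border strip.
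\end{proof}

\section{Final remarks}\label{sec:finrem}

\subsection{}\label{ss:pinwheel}
The identities of Lemma~\ref{lem:width} alone cannot settle Conjecture~\ref{conj:stanley}. Consider the labeled poset on nine elements with covers
\[
a\Rightarrow y\Rightarrow b,\qquad c\to y\to d,\qquad a\to a',\qquad b'\to b,\qquad c\Rightarrow c',\qquad d'\Rightarrow d.
\]
It has forks of all four types at $y$. Here $w=5$, the posets $S=\{y,b,d,c'\}$ and $S'=\{a,y,c,d'\}$ are skew shapes, and $K_S=K_{S'}=s_{21}s_1$. For $k=0,\ldots,4$, the sums in~\eqref{eq:hybrid} are $8$, $6+2$, $4+4$, $2+6$ and $8$. So all the identities hold. The Hasse diagram is a tree, and it is Theorem~\ref{thm:bridge} which shows that $K_P$ is not symmetric.

By our two theorems, a counterexample to Conjecture~\ref{conj:stanley} must have forks of all four types, as well as weak covers and strict covers which lie on cycles. We do not know how to exclude such posets.

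\subsection{}
One can assign types to the covers freely, without asking that they come from a labeling. McNamara~\cite{McN} showed that this gives further symmetric enumerators, namely the cylindric skew Schur functions and some examples which are not cylindric. The following example of the latter kind shows that forks really can cancel.

Take $c_1\Rightarrow c_2\Rightarrow c_3\Rightarrow c_4$ and $d_1\Rightarrow d_2\Rightarrow d_3$, with $c_2\to d_3$ and $d_1\to c_3$. At most one of the two weak conditions can fail. A failure gives values $z_1<\cdots<z_6$ and one more value, which is less than $z_4$ in the first case and greater than $z_3$ in the second. The enumerator is therefore $e_4e_3-e_6e_1-e_7$, where $e_k$ is the elementary symmetric function.

No labeling has these covers. Thus a proof of the full conjecture has to use the labels, as we do in Lemma~\ref{lem:local}, in passing to $\overline P$, and in Section~\ref{sec:bridge}.

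\subsection{}
Removing the largest ideal with no strict covers is a standard way to extract information from $K_P$, see~\cite{MW}. What we add in Section~\ref{sec:columns} is to move this level set to an arbitrary position, and to compare the two sides of it term by term. For trees, the expansion~\eqref{eq:towers} is close to the pairing of graphs with Lie brackets of Sinha and Walter~\cite{SW}.

\end{document}
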